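\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{Symmetric correspondences and descent of cycles over function fields of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
Fino proved that the highest elementary class on the $i$-th grassmannian of an $n$-dimensional quadric is rational modulo $2$ exactly when a certain symmetric cycle on a power of the quadric is. We prove this for arbitrary coefficients. We also show that both conditions are equivalent to the descent of cycles of codimension at most $n-i$ from the function field of the quadric, on all varieties over whose function field the Witt index is at least $i$. A conjecture of Vishik predicts that, modulo $2$, the restriction on the variety is superfluous. We disprove it for $n=16,32,64,\dots$
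\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a non-degenerate quadratic form of dimension $n+2$ over a field $F$, let $X$ be its projective quadric, and put $d=[n/2]$. A bar denotes extension of scalars to an algebraic closure $\ol F$. We write $\CH$ for the integral Chow ring and $\Ch$ for $\CH/2$. The letter $Y$ always stands for a smooth connected quasi-projective $F$-variety. A cycle class on $\ol Y$ is \emph{rational} if it comes from $Y$. It is \emph{$F(X)$-rational} if its extension to $\ol F(X)$ comes from $Y_{F(X)}$.

For $0\le i\le d$, let $G_i$ be the variety of projective $i$-planes in $X$, with tautological bundle $T_i$ of rank $i+1$. The incidence variety $\PP(T_i)\subset X\times G_i$ induces a map $\phi_i$ from cycles on $X$ to cycles on $G_i$. Let $h$ be the hyperplane class of $X$ and $l_j\in\CH_j(\ol X)$ the class of a $j$-plane. The \emph{elementary classes} of A.\,Vishik \cite{uINV} are
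\[Z^i_{n-i-j}:=\phi_i(l_j)\in\CH^{n-i-j}(\ol G_i),\qquad z^i_{n-i-j}:=Z^i_{n-i-j}\pmod 2 .\]
R.\,Fino compared them with the cycles
\[\rho_{i,j}:=\sym(1\times h\times\dots\times h^{i-1}\times l_j)\in\CH(\ol X^{\,i+1}),\]
where $\sym$ is the sum over all permutations of the factors. The main theorem of \cite{sym} says that $z^i_{n-i}$ is rational if and only if $\rho_{i,0}\pmod 2$ is. In \cite[Theorem 1.2]{noncompact} this is extended to all $j$, again modulo $2$. The implication from $\rho_{i,j}$ to $Z^i_{n-i-j}$ is obtained there integrally.

Both papers point to an application to Vishik's conjecture \cite[Conjecture 3.11]{GPQ}. In characteristic $0$, Vishik proved in \cite{GPQ} that an $F(X)$-rational element of $\Ch^m(\ol Y)$ is rational if $m<n/2$. Variants for other characteristics, for special quadrics and for integral cycles are in \cite{Kar,integral,aric}. The class $z^i_{n-i}$ is always $F(X)$-rational, so its rationality is necessary for such a descent in codimension $n-i$. The conjecture, which we paraphrase, predicts that it is also sufficient:
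\begin{quote}
\emph{If $z^i_{n-i}$ is rational and $m\le n-i$, then every $F(X)$-rational element of $\Ch^m(\ol Y)$ is rational, for every $Y$.}
\end{quote}

The first part of our result extends Fino's equivalence to all coefficients and adds two descent statements to it. The second part disproves the conjecture. We view a class $x$ on $X\times Y$ as a correspondence from $X$ to $Y$. The classes of the form $x_*(l_0)$ are exactly the $F(X)$-rational ones (Lemma \ref{generic}).

\begin{thm}[\textbf{Main Theorem}]\label{main}
\textup{(1)} Let $1\le i\le d$ and $0\le j<n/2$, and take coefficients in any commutative ring $\Lambda$. The following conditions are equivalent.
\begin{enumerate}[\upshape(i)]
\item The cycle $Z^i_{n-i-j}$ is rational.
\item The cycle $\rho_{i,j}$ is rational.
\item For every $Y$, every $m\le n-i$ and every $x\in\CH^m(X\times Y)\otimes\Lambda$, the cycle $[G_{i-1}]\times x_*(l_j)$ is rational.
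\item For all $Y,m,x$ as in \textup{(iii)} such that $q_{F(Y)}$ has Witt index at least $i$, the cycle $x_*(l_j)$ is rational.
\end{enumerate}

\textup{(2)} Let $d\ge 8$ be a power of $2$, $n=2d$ and $i=d-3$. There exist a field $F\supset\CC$, an $n$-dimensional quadric $X$ over $F$ for which $z^i_{n-i}$ is rational, a smooth projective geometrically integral $F$-variety $Y$, and an element of $\Ch^{n-i}(\ol Y)$ which is $F(X)$-rational but not rational. Moreover, $q_{F(Y)}$ has Witt index at least $i-4$.
\end{thm}

Part (1) holds in every characteristic. For $j=0$ and $\Lambda=\mathbb Z/2$ it contains the theorem of \cite{sym}, and it proves the conjecture for the varieties $Y$ allowed in (iv). By part (2), the bound $i$ in (iv) cannot be lowered to $i-4$. We do not know whether it can be lowered by one, two or three. The middle class $j=n/2$, which \cite{noncompact} covers modulo $2$, is not considered here.

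Part (1) comes from one congruence modulo $2$ between Chern classes. It holds over $F$ itself, and can therefore be divided by $2$ over $\ol F$. In part (2), the form $q$ comes from a generic spin torsor, and $Y$ compactifies a space of rational quartic curves in an orthogonal grassmannian. Non-rationality is detected in equivariant singular cohomology, through the approximation of classifying spaces used by B.\,Totaro \cite{Tot}. The idea of relating classes of Stiefel--Whitney type to the rationality of elementary classes appears, in a motivic form, in the work of A.\,Smirnov and A.\,Vishik \cite{SV}.

Section 2 contains the congruence and the classical facts we need. Part (1) is proved in Section 3. In Section 4 we construct the quadric and the cycle of part (2), and we find a relation forced by the rationality of this cycle. Section 5 shows that the relation fails.

\section{Materials}

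We keep the notation of the introduction.

\subsection{Cycles on quadrics and grassmannians}

The varieties $\ol X$ and $\ol G_i$ are cellular. So their Chow groups are free, and the K\"unneth formula holds for their products with any variety. The classes $h^k$ with $k<n/2$ are part of a basis of $\CH(\ol X)$, and $h^{n-j}=2l_j$ for $j<n/2$, see \cite[\S 68]{EKM}.

\begin{lemma}\label{generic}
An element of $\CH^m(\ol Y)\otimes\Lambda$ is $F(X)$-rational if and only if it equals $x_*(l_0)$ for some $x\in\CH^m(X\times Y)\otimes\Lambda$.
\end{lemma}

\begin{proof}
The restriction $\CH(X\times Y)\to\CH(Y_{F(X)})$ is surjective. By the K\"unneth formula, the restriction of $\ol x$ to $Y_{\ol F(X)}$ is the extension of $x_*(l_0)$. Finally, $\CH(\ol Y)\to\CH(Y_{\ol F(X)})$ is bijective, as $\ol F(X)/\ol F$ is purely transcendental.
\end{proof}

Let $t_0,\dots,t_a$ be the Chern roots of $T_a^\vee$, and let $\sigma_k$ be the complete symmetric polynomial of degree $k$. Then $\phi_a(h^k)=\sigma_{k-a}(t_0,\dots,t_a)$, which is $0$ for $k<a$ and $1$ for $k=a$. In particular,
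\begin{equation}\label{half}
2Z^i_{n-i-j}=\sigma_{n-i-j}(t_0,\dots,t_i)\qquad\text{for } j<n/2 .
\end{equation}

For $1\le a\le d$, let $\mathcal F_a$ be the variety of isotropic flags $T_{a-1}\subset T_a$, and let $P_a$ be the projective bundle of $T_a$ over $\mathcal F_a$. The projections $u:P_a\to G_a$ and $v:P_a\to G_{a-1}\times X$ define a correspondence $\Theta_a:=v_*u^*$ over $F$.

\begin{lemma}\label{cong}
For every symmetric polynomial $f\in\mathbb Z[t_0,\dots,t_a]$, one has
\[\Theta_a\big(f(t_0,\dots,t_a)\big)\equiv f(t_0,\dots,t_{a-1},h)\prod_{b<a}(h-t_b)\pmod{2\CH(G_{a-1}\times X)} .\]
\end{lemma}

\begin{proof}
The image of $v$ consists of the pairs $(T_{a-1},p)$ with $p\perp T_{a-1}$. It is the zero scheme of a section of $T_{a-1}^\vee\otimes\mathcal O(1)$, and it has codimension $a$. The map $v$ is an isomorphism over the complement of $\PP(T_{a-1})$ in this scheme, and this complement is dense. Hence $v_*(1)=\prod_{b<a}(h+t_b)$.

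On $P_a$ we may take $t_a=c_1((T_a/T_{a-1})^\vee)$. The divisor
\[\mathcal D=\mathcal F_a\times_{G_{a-1}}\PP(T_{a-1})\subset P_a\]
is the zero scheme of $\mathcal O(-1)\to T_a/T_{a-1}$, so its class is $h-t_a$. Therefore $f(t_0,\dots,t_a)-f(t_0,\dots,t_{a-1},h)$ is a combination of the classes $[\mathcal D]\,t_a^k$ with coefficients in $v^*\CH(G_{a-1}\times X)$. By flat base change, $v_*([\mathcal D]\,t_a^k)$ is the product of $[\PP(T_{a-1})]$ with the push-forward of $t_a^k$ from $\mathcal F_a$ to $G_{a-1}$. This push-forward lies in $2\CH(G_{a-1})$, because $\mathcal F_a$ is a divisor of class $2t_a$ in $\PP(T_{a-1}^\perp/T_{a-1})$. The projection formula gives the result.
\end{proof}

If $n=2d$ and $G_d^+$ is a component of $\ol G_d$, we denote by $e_k\in\Ch^k(G_d^+)$ the restriction of $z^d_k$, for $1\le k\le d$. These classes are nonzero, and $e_k^2=e_{2k}$ for $2k\le d$, see \cite{Grass} or \cite[\S 86]{EKM}.

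\subsection{Cohomology of orthogonal groups}

We write $H^*$ for singular cohomology with coefficients in $\FF_2$, and $w_k$ for Stiefel--Whitney classes. The following facts are classical, see \cite{Bor,MT}.

\begin{enumerate}
\item[(T1)] One has $H^*(SO(m))=\FF_2[\xi_1,\dots,\xi_{m-1}]/(\xi_k^2-\xi_{2k})$, where $\xi_k=0$ for $k\ge m$. The ring $H^*(SO(m)/SO(m'))$ embeds in it, with basis the square-free monomials in $\xi_{m'},\dots,\xi_{m-1}$. The class $\xi_k$ transgresses to $w_{k+1}$.
\item[(T2)] The kernel of $H^*(SO(m))\to H^*(\Spin(m))$ is the ideal $(\xi_1)$. So $\xi_k$ is nonzero on $\Spin(m)$ if $k<m$ is not a power of $2$.
\item[(T3)] For $m\ge5$, the space $B\Spin(m)$ is $3$-connected and its $H^4$ is spanned by $w_4$.
\item[(T4)] The map $H^*(SO(2k)/U(k))\to H^*(SO(2k))$ is injective.
\end{enumerate}

\section{Proof of the first part of Main Theorem}

Fix $i$ and $j$ as in Theorem \ref{main}(1), and put $Z=Z^i_{n-i-j}$ and $\sigma=\sigma_{n-i-j}$.

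\begin{prop}\label{identities}
\begin{enumerate}[\upshape(a)]
\item There is a correspondence $\Theta$ from $G_i$ to $X^{i+1}$, defined over $F$, such that the integral cycle $\Theta(Z)-\rho_{i,j}$ is rational.
\item There are $\gamma_0,\dots,\gamma_{i-1}\in\CH(\ol G_{i-1})$ such that the integral cycle
\[\Theta_i(Z)-[G_{i-1}]\times l_j-\sum_{k<i}\gamma_k\times h^k\]
is rational.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\Theta$ be the composite of the correspondences $\Theta_a\times\mathrm{Id}_{X^{i-a}}$ for $a=i,\dots,1$. Let $h_0,\dots,h_i$ be the hyperplane classes of the factors of $X^{i+1}$. Applying Lemma \ref{cong} at each step, we get modulo $2\CH(X^{i+1})$
\begin{align*}
\Theta\big(\sigma(t_0,\dots,t_i)\big)&\equiv\sigma(h_0,\dots,h_i)\prod_{b<a}(h_a-h_b)\\
&\equiv\sym(1\times h\times\dots\times h^{i-1}\times h^{n-j}).
\end{align*}
The second congruence holds because the product of $\sigma$ with the Vandermonde determinant is the alternant with exponents $0,1,\dots,i-1,n-j$. By \eqref{half}, it follows that $2\Theta(Z)=2\rho_{i,j}+2\ol\delta$ for some $\delta\in\CH(X^{i+1})$. The group $\CH(\ol X^{\,i+1})$ is torsion-free, so we may divide by $2$.

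(b) As a polynomial in $h$, $\sigma(t_0,\dots,t_{i-1},h)$ is the quotient in the division of $h^{n-j}$ by $\prod_{b<i}(h-t_b)$. The remainder has degree less than $i$. So Lemma \ref{cong} and \eqref{half} provide $\delta\in\CH(G_{i-1}\times X)$ with
\[2\big(\Theta_i(Z)-[G_{i-1}]\times l_j-\ol\delta\big)\in\bigoplus_{k<i}\CH(\ol G_{i-1})\times h^k .\]
The right-hand side is a direct summand of the torsion-free group $\CH(\ol G_{i-1}\times\ol X)$, so we may again divide by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}(1)}]
The identities of Proposition \ref{identities} are integral, so they hold with coefficients in $\Lambda$.

(i)$\Rightarrow$(ii) follows from Proposition \ref{identities}(a).

(ii)$\Rightarrow$(i). We recall the argument of \cite[\S3]{noncompact}. There is a correspondence over $F$ which sends $u_0\times\dots\times u_i$ to $\prod_{a=0}^i\phi_i(h^{i-a}u_a)$. Since $\phi_i(h^k)=0$ for $k<i$, a summand of $\rho_{i,j}$ has zero image unless $u_i=l_j$, $u_{i-1}=h^{i-1}$, \dots, $u_0=1$. Since $\phi_i(h^i)=1$, the image of $\rho_{i,j}$ is $Z$.

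(i)$\Rightarrow$(iii). By Proposition \ref{identities}(b), the cycle $[G_{i-1}]\times l_j+\sum_{k<i}\gamma_k\times h^k$ is rational. Apply $\mathrm{Id}\times x$ to it. For $k<i$, the class $x_*(h^k)$ has codimension $m+k-n<0$ and vanishes. Only $[G_{i-1}]\times x_*(l_j)$ is left.

(iii)$\Rightarrow$(iv). The variety $G_{i-1}$ has an $F(Y)$-point. Multiply $[G_{i-1}]\times x_*(l_j)$ by the class of its closure in $G_{i-1}\times Y$, and push forward to $Y$. The result is $x_*(l_j)$.

(iv)$\Rightarrow$(i). Take for $Y$ the components of $G_i$, and for $x$ the class of $\PP(T_i)$, which has codimension $n-i$.
\end{proof}

\section{Spin forms and spaces of rational curves}

From now on, $d\ge8$ is a power of $2$, $n=2d$, $i=d-3$ and $N=2d+2$. We consider the complex groups $\Gamma=\Spin_N\subset\Gamma'=\Spin_{N+4}$.

\subsection{The quadric}

As in \cite{Tot}, choose a $\Gamma$-torsor $U\to B$, where $B$ is smooth quasi-projective and $U$ is open in a representation of $\Gamma$, with complement of codimension greater than $N+4$. Put $F=\CC(B)$. By \emph{twisting} we mean twisting by the generic fiber of this torsor. Let $q$ be the twist of the standard form on $\CC^N$, and let $X$ be its quadric. The discriminant and the Clifford invariant of $q$ are trivial.

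\begin{lemma}\label{zrat}
The class $z^i_{n-i}$ is rational.
\end{lemma}

\begin{proof}
The component $G_d^+$ is defined over $F$. As $\Gamma$ is simply connected, all line bundles on its flag varieties are equivariant, so $e_1$ is rational. Hence $e_d=e_1^d$ is rational.

Let $\mathcal F^+$ be the variety of flags $T_i\subset T_d$ with $T_d\in G_d^+$, and let $f:\mathcal F^+\to G_i$ be the projection. The subvariety $\PP(T_i)\subset\PP(T_d)$ has class $c_3((T_d/T_i)\otimes\mathcal O(1))$, and $h\cdot l_0=0$. Therefore $f^*z^i_{n-i}=c_3(T_d/T_i)\,e_d$, which is rational.

Over $F(G_i)$, the form on $T_i^\perp/T_i$ has dimension $6$, trivial discriminant and trivial Clifford invariant, so it is hyperbolic. Thus $f$ has a rational section. Multiplying $f^*z^i_{n-i}$ by the class of its closure and applying $f_*$ gives $z^i_{n-i}$.
\end{proof}

\subsection{The cycle}

Let $Q$ be the quadric of $\CC^{N+4}$; it has dimension $2d+4$. Let $\mathcal G$ be the variety of totally isotropic vector subspaces of dimension $d-1$ in $\CC^{N+4}$. The smooth rational curves in $\mathcal G$ form an open subscheme of the Hilbert scheme. This subscheme is smooth, because the tangent bundle of $\mathcal G$ is globally generated, so that the normal bundles of these curves have no $H^1$.

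Let $\Omega$ be one of its connected components, to be chosen in Section 5. It is a smooth $\Gamma'$-variety with an equivariant ample line bundle. Let $\pi:C\to\Omega$ be the universal curve, and let $T$ be the tautological bundle of rank $d-1$ on $C$. Pushing forward $[\PP(T)]$, we get a class $x_0\in\Ch^{d+5}(Q\times\Omega)$. Set
\[y_0:=(x_0)_*(l_2)\in\Ch^{d+3}(\Omega).\]
With $s_k:=c_k(-T)$, we also have
\begin{equation}\label{segre}
(x_0)_*(h^d)=\pi_*s_2,\qquad (x_0)_*(h^{d+1})=\pi_*s_3 .
\end{equation}

Let $Y$ be the twist of $\Omega$. The twist of $Q$ is the quadric $Q'$ of $q\perp2\mathbb H$, where $\mathbb H$ is the hyperbolic plane. The twist of $\PP(T)$ gives a class $x\in\Ch^{d+5}(Q'\times Y)$, and we put
\[y:=x_*(l_2)\in\Ch^{d+3}(\ol Y)=\Ch^{n-i}(\ol Y).\]
Since $q_{F(X)}$ is isotropic, $Q'_{F(X)}$ contains a plane. Hence \emph{$y$ is $F(X)$-rational}.

\subsection{An obstruction to rationality}

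In topological arguments we replace $\Gamma$ and $\Gamma'$ by the compact groups $\Spin(N)$ and $\Spin(N+4)$. Let $\Omega_\Gamma$ and $\Omega_{\Gamma'}$ be the Borel constructions of $\Omega(\CC)$. The space $\Omega_{\Gamma'}$ carries a real spin bundle $W$ of rank $N+4$, a bundle of $2$-spheres $\pi$, and an isotropic subbundle $T\subset\pi^*W_\CC$. In particular, $\pi_*s_2$ and $\pi_*s_3$ are defined in $H^*(\Omega_{\Gamma'})$.

\begin{prop}\label{obstruction}
If $y$ is rational then, for some $\varepsilon\in\FF_2$,
\[\big(\pi_*s_3+\varepsilon\,w_4(W)\big)\,w_{N+1}(W)+(\pi_*s_2)\,w_{N+3}(W)=0\quad\text{in }H^{N+5}(\Omega_{\Gamma'}).\]
\end{prop}

\begin{proof}
\emph{Step 1.} The variety $Y$ is the generic fiber of $(U\times\Omega)/\Gamma\to B$. Choose a cycle on $Y$ which gives $y$, and take its closure. The pull-back of this closure to $U\times\Omega$ agrees with $1\times y_0$ over the geometric generic point of $U$. So the two classes agree over some variety dominating $U$, and hence over some complex point of $U$. The space $(U\times\Omega)/\Gamma$ computes $H^*(\Omega_\Gamma)$ up to degree $N+4=2(d+3)$. The cycle class map thus provides $y'\in H^{N+4}(\Omega_\Gamma)$ whose restriction to $\Omega$ is the class of $y_0$.

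\emph{Step 2.} The map $\Omega_\Gamma\to\Omega_{\Gamma'}$ is the bundle of orthonormal $4$-frames in $W$. Its fiber is $\mathrm{St}=SO(N+4)/SO(N)$. By (T1), the reduced cohomology of $\mathrm{St}$ in degrees at most $2N$ has the basis $\xi_N,\dots,\xi_{N+3}$.

Using the mapping cylinder, regard $(\Omega_{\Gamma'},\Omega_\Gamma)$ as a pair, with coboundary $\delta$. For $N\le k\le N+3$, the class $w_{k+1}(W)$ has a relative lift $\tilde w_{k+1}$, pulled back from $(BSO(N+4),BSO(N))$, which restricts to $\delta\xi_k$ on the fibers. By the Leray--Hirsch argument, in degrees at most $2N$ the relative cohomology is the free $H^*(\Omega_{\Gamma'})$-module on these four classes. So we can write
\[\delta y'=\sum_{k=0}^3\beta_{4-k}\,\tilde w_{N+1+k}\qquad\text{with }\beta_a\in H^a(\Omega_{\Gamma'}).\]
Exactness of the sequence of the pair gives
\begin{equation}\label{betarel}
\sum_{k=0}^3\beta_{4-k}\,w_{N+1+k}(W)=0 .
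\end{equation}

Over the fiber $\Omega\subset\Omega_{\Gamma'}$, the frame bundle is $\mathrm{St}\times\Omega$. The composite $\Gamma'\times\Omega\to\mathrm{St}\times\Omega\to\Omega_\Gamma$ is $(g,\omega)\mapsto[eg,g^{-1}\omega]$, where $e$ is the base point of $E\Gamma'$. As $E\Gamma'$ is contractible, it is homotopic to the map $\mu(g,\omega)=g^{-1}\omega$ followed by $\Omega\subset\Omega_\Gamma$. By naturality of $\delta$, we obtain
\begin{equation}\label{coaction}
\mu^*y_0=1\times y_0+\sum_{k=0}^3\xi_{N+k}\times\beta_{4-k}|_\Omega .
\end{equation}

\emph{Step 3.} We compute $\mu^*y_0$ in a second way. Choose a plane $\Pi\subset Q$ fixed by $SO(N-2)$, and let $I$ be the class of
\[\{(g,p):p\in g\Pi\}\subset SO(N+4)\times Q.\]
Since $\PP(T)\to Q\times\Omega$ is equivariant, $\mu^*y_0$ is the pull-back to $\Gamma'\times\Omega$ of $(\mathrm{Id}\times x_0)_*(I)$.

The K\"unneth components of $I$ of odd degree on the group vanish. Those of degrees $N$ and $N+2$ on the group have the form $\zeta\times h^{d+1}$ and $\zeta'\times h^d$. The classes $\zeta,\zeta'$ come from $SO(N+4)/SO(N-2)$, so $\zeta\in\{0,\xi_N\}$ and $\zeta'\in\{0,\xi_{N+2}\}$ by (T1).

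On the other hand $I=h^d\cdot I'$, where $I'$ is defined in the same way with a $(d+2)$-plane containing $\Pi$. The class $I'$ is pulled back from the incidence variety over a component $SO(N+4)/U(d+3)$ of the maximal grassmannian of $Q$. Hence $\zeta$ and $\zeta'$ are the pull-backs of the classes $e_{d+1}$ and $e_{d+2}$ of this component. They are nonzero by (T4). So $\zeta=\xi_N$ and $\zeta'=\xi_{N+2}$.

None of $N,\dots,N+3$ is a power of $2$, so $\xi_N,\dots,\xi_{N+3}$ are nonzero on $\Gamma'$ by (T2). Comparing with \eqref{coaction} and using \eqref{segre}, we find that on $\Omega$
\[\beta_4=\pi_*s_3,\qquad\beta_3=0,\qquad\beta_2=\pi_*s_2,\qquad\beta_1=0 .\]
By (T3) and the Serre spectral sequence, $H^a(\Omega_{\Gamma'})\to H^a(\Omega)$ is injective for $a\le3$, and for $a=4$ its kernel is spanned by $w_4(W)$. So \eqref{betarel} is the required relation.
\end{proof}

\section{Proof of the second part of Main Theorem}

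We keep the notation of Section 4. We shall build a continuous family of rational curves on which the relation of Proposition \ref{obstruction} fails. It is made from two copies of a family of conics.

\subsection{A family of conics}

Write $SO(4)=(SU(2)\times SU(2))/\{\pm1\}$, acting on $\CC^4=\CC^2\otimes\CC^2$, and let $p,p':SO(4)\to SO(3)$ be the two projections. The planes $P_\lambda=\CC^2\otimes\lambda$, for $\lambda\in\PP^1$, are totally isotropic. The group $SO(4)$ permutes them through $p'$ and the action of $SO(3)$ on $\PP^1$.

Write $\RR^8=\RR^4\oplus\RR^4=\RR^4\otimes\RR^2$ and consider three subgroups of $SO(8)$:
\[K_0=SO(4)\times SO(4),\qquad K_{01}=\text{the diagonal }SO(4),\qquad K_1=K_{01}\cdot SO(2).\]
Here $SO(2)=U(1)$ acts on the factor $\RR^2$, and it meets $K_{01}$ in $\{\pm1\}$. Put $K=SO(3)\times SO(3)$ and define
\[K_0\to K,\ (k,k')\mapsto(p(k),p'(k')),\qquad K_1\to K,\ kz\mapsto(p(k),p'(k)).\]
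These maps agree on $K_{01}$. All three groups map onto $K$, and the kernels in $K_0$, $K_{01}$, $K_1$ are $SU(2)^2$, $\{\pm1\}$, $SO(2)$ respectively.

Let $M$ be the double mapping cylinder of $BK_0\leftarrow BK_{01}\to BK_1$. We model the three classifying spaces as quotients of $ESO(8)\times EK$. Then $M$ is a fiber bundle over $BK$, and its fiber $\Phi$ is the double mapping cylinder of
\[BSU(2)^2\longleftarrow B\{\pm1\}\longrightarrow BSO(2).\]
We write $H^*(BK)=\FF_2[v_2,v_3,v_2',v_3']$, the generators being the Stiefel--Whitney classes of the two factors.

The space $M$ carries an oriented real bundle $V$ of rank $8$. It also carries a $\PP^1$-bundle $\pi$, pulled back from the second factor of $BK$. For $0\le s\le1$ and $\lambda\in\PP^1$, consider the isotropic plane
\[J_{s,\lambda}=P_\lambda\otimes(s\sqrt{-1},1)\subset\CC^4\otimes\CC^2 .\]
The embedding $\lambda\mapsto J_{s,\lambda}$ is $K_{01}$-equivariant for every $s$. For $s=0$ it is $K_0$-equivariant. For $s=1$ it is $K_1$-equivariant, because $(\sqrt{-1},1)$ spans an eigenline $\ell$ of $SO(2)$. Taking for $s$ the coordinate of the cylinder, we get an isotropic subbundle $J\subset\pi^*V_\CC$. On each fiber of $\pi$ it is holomorphic and isomorphic to $\mathcal O(-1)^2$. The real points of $J\oplus\ol J$ form a real bundle isomorphic to $J$. We denote by $R$ its orthogonal complement in $\pi^*V$, an oriented bundle of rank $4$.

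The character $kz\mapsto z^2$ of $K_1$ has kernel $K_{01}$. So $M/BK_0$ is the Thom space of the associated complex line bundle $L$ on $BK_1$. Let $b\in H^2(M)$ be the image of the Thom class. It is the reduction of an integral class, it spans the kernel of $H^2(M)\to H^2(BK_0)$, and it restricts to $c_1(L)$ on $BK_1$.

\begin{lemma}\label{classes}
One has $bv_3=bv_3'=0$ and $\pi_*w_4(R)=b$. Moreover, $w_2(R)=\pi^*\nu$ for some $\nu\in H^2(M)$, and $w_3(R)=\pi^*Sq^1\nu$.
\end{lemma}

\begin{proof}
Let $O\subset K_1$ be the circle formed by the products $(\mathrm{diag}(z,\bar z),1)\cdot z$, for $z\in U(1)$. It is isomorphic to $U(1)/\{\pm1\}$. It maps isomorphically onto a maximal torus of the first factor of $K$, and trivially to the second factor.

The class $v_2+v_2'$ vanishes on $BK_{01}$, where both terms are $w_2$. It does not vanish on the classifying space of the circle $O$. By the Gysin sequence of $L$, we get $v_2+v_2'=c_1(L)$ on $BK_1$. Applying $Sq^1$ gives $v_3=v_3'$ there. Applying $Sq^2$ to this gives $v_2v_3=v_2'v_3'$, that is, $c_1(L)v_3=0$. So $bv_3$ and $bv_3'$ vanish on $BK_1$, and they also vanish on $BK_0$. Since $H^*(BK_0)\to H^*(BK_{01})$ is onto, the Mayer--Vietoris sequence shows that they vanish on $M$.

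Over $BK_0$ we have $V=A\oplus A'$, with $A$ and $A'$ of rank $4$, and $R=\pi^*A$. It follows that $\pi_*w_4(R)\in\{0,b\}$ and that $\pi_*w_2(R)=0$ in $H^0(M)$. The Gysin sequence of $\pi$ then provides $\nu$, and $w_3=Sq^1w_2$ for an oriented bundle.

Over $BK_1$, the bundle $R$ is the real bundle underlying $P_\lambda\otimes\ol\ell=(\CC^2\otimes\ol\ell)\otimes\mathcal O(-1)$. The circle $O$ acts trivially on $\PP^1$. It acts on $\CC^2\otimes\ol\ell$ by the trivial character and by a generator $\tau=z^{\pm2}$ of its character group. So $\pi_*w_4(R)$ restricts to $c_1(\tau)\ne0$ on the classifying space of $O$. Hence $\pi_*w_4(R)=b$.
\end{proof}

\subsection{A non-vanishing statement}

The Thom isomorphism in the fiber gives an exact sequence
\[0\to H^{*-2}(BSO(2))\to H^*(\Phi)\to H^*(BSU(2)^2)\to0 .\]
So $H^*(\Phi)$ is concentrated in even degrees, $H^2(\Phi)$ is spanned by $b$, and $H^4(\Phi)$ and $H^6(\Phi)$ have dimensions $3$ and $1$. A lift to $\Phi$ of the class $c_2$ of one factor $SU(2)$ is nonzero on $B\{\pm1\}$, hence on $BSO(2)$. Its product with $b$ is therefore nonzero, and $H^6(\Phi)=b\,H^4(\Phi)$.

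In the Serre spectral sequence of $M\to BK$ we have $d_2=0$ by parity. On $H^*(\Phi)$ we write
\[d_3=v_3D+v_3'D',\]
where $D$ and $D'$ are derivations of degree $-2$. They vanish on $H^2(\Phi)$, since $b$ is defined on $M$. As $H^6(\Phi)=b\,H^4(\Phi)$, we get
\begin{equation}\label{DD}
DD'=D'D=0\quad\text{on }H^6(\Phi).
\end{equation}
Since $H^1(BK)=0$, every class of odd degree on $M$ has filtration at least $3$. So $w_7(V)$ is represented by a cycle $v_3\alpha+v_3'\alpha'\in E_3^{3,4}$, with $\alpha,\alpha'\in H^4(\Phi)$.

\begin{lemma}\label{alpha}
One has $D'\alpha=b$.
\end{lemma}

\begin{proof}
On $BK_0$ we have $w_7(V)=v_3w_4(A')+v_3'w_4(A)$. In the spectral sequence of $BK_0\to BK$ no differential hits $E^{3,4}$, because $H^6(BSU(2)^2)=0$. So $\alpha$ and $\alpha'$ restrict to the two classes $c_2$ on $BSU(2)^2$. In particular, they are linearly independent.

The equation $d_3(v_3\alpha+v_3'\alpha')=0$ means that $D\alpha=D'\alpha'=0$ and $D'\alpha=D\alpha'$. If $D'\alpha$ were zero, then $d_3$ would kill $\alpha$ and $\alpha'$, and would have rank at most $1$ on $H^4(\Phi)$. But by Lemma \ref{classes}, the two independent elements $v_3b,v_3'b\in E_3^{3,2}$ must be boundaries. They can only be hit by $d_3:H^4(\Phi)\to E_3^{3,2}$. Hence $D'\alpha\ne0$.
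\end{proof}

Let $S=M\times_{BK}M$. The subscripts $1$ and $2$ on $V,J,R,b,\nu$ will denote pull-backs along the two projections. The $\PP^1$-bundle $\pi$ comes from $BK$, so it is the same for both.

\begin{prop}\label{nonzero}
Put $\gamma=\nu_1b_2+\nu_2b_1$. Then
\[(b_1+b_2)\,w_7(V_1)+\gamma\,w_5(V_1)\ne0\quad\text{in }H^9(S).\]
\end{prop}

\begin{proof}
We use the spectral sequence of $S\to BK$, whose fiber is $\Phi\times\Phi$. The restriction of $\nu$ to $\Phi$ is a multiple of $b$, so $\gamma$ vanishes on the fiber. As $w_5(V_1)$ has filtration at least $3$, the term $\gamma\,w_5(V_1)$ has filtration at least $4$. Our class is therefore represented in $E_3^{3,6}$ by
\[\kappa=v_3\,(b\alpha\otimes1+\alpha\otimes b)+v_3'\,(b\alpha'\otimes1+\alpha'\otimes b).\]
It suffices to show that $\kappa$ is not in $d_3H^8(\Phi\times\Phi)$, since no later differential reaches $E^{3,6}$.

For $u,u'\in H^6(\Phi\times\Phi)$, let $\chi(v_3u+v_3'u')$ be the component in $H^2(\Phi)\otimes H^2(\Phi)$ of
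\[(D'\otimes1)u+(1\otimes D)u'.\]
For $\Psi\in H^8(\Phi\times\Phi)$, the Leibniz rule gives
\[d_3\Psi=v_3\,(D\otimes1+1\otimes D)\Psi+v_3'\,(D'\otimes1+1\otimes D')\Psi .\]
In $\chi(d_3\Psi)$ the two terms $(D'\otimes D)\Psi$ cancel. What remains is the component in $H^2\otimes H^2$ of $(D'D\otimes1+1\otimes DD')\Psi$, which is zero by \eqref{DD}. On the other hand, $\chi(\kappa)=D'\alpha\otimes b=b\otimes b\ne0$ by Lemma \ref{alpha}.
\end{proof}

\subsection{End of the proof}

Consider the connected space
\[\Sigma=S\times\RR P^\infty\times BSU(d-5).\]
Let $\eta$ be the real line bundle on $\RR P^\infty$, put $a=w_1(\eta)$, and let $E_0$ be the universal complex bundle on $BSU(d-5)$. The bundle $\widetilde V=V_1\oplus(V_2\otimes\eta)$ is oriented of rank $16$, and $w_2(\widetilde V)=w_2(V_1)+w_2(V_2)$. Since $H^2(M)$ is spanned by $v_2,v_2',b$, this class is a multiple of $b_1+b_2$. So it is the reduction of $c_1(\mathcal L)$ for some complex line bundle $\mathcal L$ on $S$. Put
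\[E=E_0\otimes\mathcal L,\qquad W=\widetilde V\oplus E_\RR,\qquad T=J_1\oplus(J_2\otimes\eta)\oplus E\subset\pi^*W_\CC,\]
where $E$ is viewed as an isotropic subbundle of $E_\RR\otimes\CC=E\oplus\ol E$.

The bundle $W$ is oriented of rank $N+4$, and $w_2(W)=0$ because $d-5$ is odd. Choose a spin structure on it. The bundle $T$ is isotropic of rank $d-1$. Given a spin frame of $W$ at a point of $\Sigma$, it embeds the fiber of $\pi$ in $\mathcal G$ as a smooth rational curve, on which $T\simeq\mathcal O(-1)^4\oplus\mathcal O^{d-5}$. This defines a continuous equivariant map from the spin frame bundle to the Hilbert scheme. \emph{We take for $\Omega$ the component of the space of smooth rational curves which contains its image.} We then have a map $\Sigma\to\Omega_{\Gamma'}$, under which the objects $W,\pi,T$ of Section 4 pull back to the present ones.

\begin{prop}\label{irrational}
For this choice of $\Omega$, the class $y$ is not rational.
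\end{prop}

\begin{proof}
Let $\widetilde R=R_1\oplus(R_2\otimes\eta)$. Then $\pi^*W\simeq\widetilde R\oplus T_\RR$, so $c(-T)=w(\widetilde R)\,\pi^*w(W)^{-1}$ modulo $2$. Tensoring $R_2$ with $\eta$ does not change $w_1,w_2,w_3$, and it adds $w_3(R_2)a+w_2(R_2)a^2+a^4$ to $w_4$. By Lemma \ref{classes}, this correction and the classes $w_k(R_1),w_k(R_2)$ for $k\le3$ are pulled back from $\Sigma$. Also $w_k(W)=0$ for $1\le k\le3$. Lemma \ref{classes} and the projection formula now give
\[\pi_*s_2=\pi_*w_4(\widetilde R)=b_1+b_2,\qquad\pi_*s_3=\pi_*w_6(\widetilde R)=\gamma .\]

Write $c_k=c_k(E)$ and $\mathcal A=H^*(S)[a]$. Then $c_1\in\mathcal A$, and $H^*(\Sigma)$ is the polynomial ring $\mathcal A[c_2,\dots,c_{d-5}]$. Note that $d-6\ge2$. The Whitney formula gives $w_4(W)\in c_2+\mathcal A$ and
\[w_{N+1}(W)=w_{13}(\widetilde V)\,c_{d-5}+w_{15}(\widetilde V)\,c_{d-6},\qquad w_{N+3}(W)=w_{15}(\widetilde V)\,c_{d-5}.\]

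Suppose that $y$ is rational, and pull back the relation of Proposition \ref{obstruction} to $\Sigma$. We claim that
\begin{equation}\label{last}
(b_1+b_2)\,w_{15}(\widetilde V)+\gamma\,w_{13}(\widetilde V)=0\quad\text{in }\mathcal A .
\end{equation}
If $\varepsilon=0$, this is the coefficient of $c_{d-5}$ in the relation. If $\varepsilon=1$, the part of the relation which is quadratic in $c_2,\dots,c_{d-5}$ is $c_2\,w_{N+1}(W)=0$. Then $w_{13}(\widetilde V)=w_{15}(\widetilde V)=0$, and \eqref{last} holds as well.

Finally, $w(\widetilde V)=w(V_1)\sum_kw_k(V_2)(1+a)^{8-k}$, and the coefficient of $a^8$ in this class is $w(V_1)$. Taking the coefficient of $a^8$ in \eqref{last} gives
\[(b_1+b_2)\,w_7(V_1)+\gamma\,w_5(V_1)=0,\]
which contradicts Proposition \ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}(2)}]
The class $z^i_{n-i}$ is rational by Lemma \ref{zrat}. The variety $Y$ is smooth, quasi-projective and geometrically integral. The class $y=x_*(l_2)\in\Ch^{n-i}(\ol Y)$ is $F(X)$-rational, and it is not rational by Proposition \ref{irrational}.

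Over $F(Y)$, the universal curve has genus $0$, and $T$ has rank $d-1$ and degree $-4$ on it. By Riemann--Roch, its space of sections has dimension at least $d-5$. Since $T$ is an isotropic subbundle of a constant bundle, these sections form a totally isotropic subspace for $(q\perp2\mathbb H)_{F(Y)}$. So $q_{F(Y)}$ has Witt index at least $d-7=i-4$.

It remains to make $Y$ projective. By resolution of singularities, $Y$ is a dense open subset of a smooth projective $F$-variety $Y'$. Extend $x$ to a class $x'$ on $Q'\times Y'$. The class $x'_*(l_2)$ is $F(X)$-rational for the same reason as $y$. It is not rational, because it restricts to $y$.
\end{proof}

\end{document}
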